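\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\Kr}{\delta^{\mathrm{Kr}}}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\kp}{\kappa}
\newcommand{\RS}{\Sigma}
\newcommand{\cl}{\Lambda}
\newcommand{\lbr}{[\hspace{-1.5pt}[}
\newcommand{\rbr}{]\hspace{-1.5pt}]}
\newcommand{\QW}{Q_W}
\newcommand{\QWd}{Q_W^*}
\newcommand{\DF}{\mathbf{D}_F}
\newcommand{\DFd}{\mathbf{D}_F^\star}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\act}{\bullet}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\hh}{\mathtt{h}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
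\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Leading terms and the push-forward pairing]{Leading terms and the pairing on the dual of the formal affine Demazure algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Kostant and Kumar \cite{KK86}, \cite{KK90} described the $T$-equivariant cohomology and $K$-theory of a flag variety $G/B$ by dualizing algebras of divided difference operators. The analogous algebra for an arbitrary formal group law $F$ is the \emph{formal affine Demazure algebra} $\DF$ of \cite{HMSZ} and \cite{CZZ1}. It is a module over the formal group algebra $S$ of \cite{CPZ}, which plays the role of the equivariant oriented cohomology $\hh_T$ of a point. By \cite{CZZ3}, the dual $\DFd$ models $\hh_T(G/B)$, and its invariants $(\DFd)^{W_\Xi}$ under a parabolic subgroup of the Weyl group $W$ model $\hh_T(G/P_\Xi)$.

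Multiplying two classes and pushing the product forward to the point defines a pairing on $\hh_T(G/P_\Xi)$. The main theorem of Calm\`es, Zainoulline and Zhong in \cite{CZZ2} says that its algebraic counterpart on $(\DFd)^{W_\Xi}$ takes values in $S$, is non-degenerate, and has an explicit pair of dual bases \cite[Theorems 12.4 and 14.7]{CZZ2}. It comes with two companion statements: the Bott--Samelson classes form a basis, and the push-pull operators between rings of invariants are surjective \cite[Theorem 14.3 and Corollary 14.6]{CZZ2}. These results are used in \cite{CZZ3}, \cite{LZZ} and \cite{GZ}, and we know of no second proof in the same generality.

In this note we give a short proof of all of them (Theorem~\ref{theo:main}). As in \cite{CZZ2}, the coefficient ring, the formal group law and the root datum are arbitrary, subject only to the condition that the elements $x_\al\in S$ attached to the roots are not zero divisors.

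Once the $x_\al$ are inverted the pairing is diagonal, so the difficulty is one of integrality. In \cite{CZZ2} it is overcome in three stages. First, two structure theorems are taken from \cite[\S7]{CZZ1}: the algebra $\DF$ is free on reduced products of Demazure elements, and for adjoint root data it consists of all elements of the twisted group algebra that preserve $S$. Next, these are combined with an involution and with congruences between transition coefficients to show that the push-pull elements $Y_\Xi$ lie in $\DF$ \cite[Lemma 10.12]{CZZ2}. Last, the determinant of a transition matrix is computed, and it is shown to be a unit by evaluating its $|W_\Xi|$-th power \cite[Theorem 14.3 and Lemma 14.5]{CZZ2}.

We replace the three stages by a bound on denominators and one elimination argument. Let $x_\Pi$ be the product of the $x_\al$ over the negative roots, and attach to an element $z=\sum_w z_w\de_w$ of the twisted group algebra the function
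\[
\theta(z)\colon w\mapsto w(x_\Pi)\,z_w .
\]
Elements of $\DF$ have only simple poles, which gives $\theta(\DF)\subseteq\DFd$. Conversely, if $\theta(z)\in\DFd$, then evaluating $\theta(z)$ at a single element of $\DF$ shows that a leading term of $z$ can be cancelled without leaving $\DF$ (Lemma~\ref{lem:key}). Repeated cancellation proves both $\theta(\DF)=\DFd$ and the freeness of $\DF$. The constant function $\unit=\theta(Y_\Pi)$ lies in $\DFd$, so $Y_\Pi\in\DF$, and the same holds in every parabolic subsystem. The same cancellation, applied to invariant functions, then finishes the proof. Beyond the definitions, we use only elementary facts on Weyl groups and Lazard's theorem on the universal formal group law. No theorem about $\DF$ is assumed.

\medskip

Section~\ref{sec:defs} fixes the notation, and section~\ref{sec:pushpull} expresses the push-pull operators and the pairing through $\theta$. Section~\ref{sec:denom} bounds the denominators. Section~\ref{sec:lead} contains the elimination argument, from which section~\ref{sec:pairing} derives the main theorem.

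\medskip

\noindent{\it Acknowledgments:}
Several ingredients are borrowed. The map $\theta$ is implicit in \cite[Lemma 7.3 and \S13]{CZZ2}; it is the map $z\mapsto z\odot\mathrm{pt}$ of \cite[\S3]{LZZ}. The equality $\theta(\DF)=\DFd$ is a form of \cite[Theorem 10.13]{CZZ2}; see \cite{NPSZ} for its geometric meaning. Bounding poles root by root and then removing leading terms is the method of Ginzburg--Kapranov--Vasserot \cite[Theorems 1.4 and 2.5]{GKV}, whose residue construction was adapted to formal group laws in \cite{ZZ}. The reduction to the universal adjoint case is the one used in \cite[Lemma 10.12]{CZZ2}. Lemma~\ref{lem:key} is an algebraic version of the classical device of pairing a Schubert class with the opposite one (compare \cite{Dem73}). Our contribution is to control the leading term by this one evaluation, which needs no coprimality of the $x_\al$, and to deduce from it the freeness of $\DF$, the integrality of $Y_\Xi$ and the parabolic duality.

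\section{The formal affine Demazure algebra and its dual}\label{sec:defs}

This section sets up the objects of \cite{CZZ2}, in the notation of that paper, together with their immediate properties.

\medskip

Let $(\cl,\RS)$ be a reduced root datum with lattice $\cl$, roots $\RS=\RS^+\sqcup\RS^-$ and simple roots $\Pi=\{\al_1,\dots,\al_n\}$. We do not require it to be semisimple. Let $W$ be the Weyl group, with simple reflections $s_i$, length function $\ell$ and longest element $w_0$. Put $\RS(w):=w\RS^-\cap\RS^+$. For $\Xi\subseteq\Pi$, let $\RS_\Xi$ be the set of roots in the span of $\Xi$, and let $\RS_\Xi^\pm:=\RS_\Xi\cap\RS^\pm$. Then $(\cl,\RS_\Xi)$ is a root datum with simple roots $\Xi$. Its Weyl group is denoted by $W_\Xi\subseteq W$ and its longest element by $w_\Xi$. We use the following standard facts, see \cite[Ch.~VI, \S1]{Bo68} and \cite[Ch.~1]{Hu90}.
\begin{enumerate}
\item[(W1)] Each root is $W$-conjugate to a simple root, and $s_i$ permutes $\RS^-\setminus\{-\al_i\}$.
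\item[(W2)] If $\ell(uv)=\ell(u)+\ell(v)$, then $\RS(uv)=\RS(u)\sqcup u\RS(v)$.
\item[(W3)] We have $w_0^2=e$, $w_0\RS^-=\RS^+$, $\ell(ww_0)=\ell(w_0)-\ell(w)$ and $\RS(w_\Xi)=\RS_\Xi^+$.
\item[(W4)] Each coset in $W/W_\Xi$ has a unique shortest element $u$, and $\ell(uv)=\ell(u)+\ell(v)$ for $v\in W_\Xi$. In particular, $uw_\Xi$ is the unique longest element of the coset.
\end{enumerate}
The set of shortest coset representatives is denoted by $W^\Xi$.

\medskip

Let $F$ be a one-dimensional commutative formal group law over a commutative ring $R$. Given a basis $\la_1,\dots,\la_r$ of $\cl$, the \emph{formal group algebra} $S=R\lbr\cl\rbr_F$ is the ring $R\lbr t_1,\dots,t_r\rbr$ with the distinguished elements
\[
x_\la=(m_1\cdot_F t_1)+_F\cdots+_F(m_r\cdot_F t_r),\qquad \la=m_1\la_1+\dots+m_r\la_r,
\]
see \cite[Cor.~2.13]{CPZ}. Thus $x_{\la+\mu}=F(x_\la,x_\mu)$, and $W$ acts on $S$ by continuous $R$-algebra automorphisms with $w(x_\la)=x_{w(\la)}$. Our only hypothesis is the standing one of \cite{CZZ2}:
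\begin{quote}
\emph{No $x_\al$ with $\al\in\RS$ is a zero divisor in $S$.}
\end{quote}
Hence $S$ is a subring of $Q:=S[x_\al^{-1}\mid\al\in\RS]$.

Since $F(x,y)\equiv x+y$ modulo $xy$ and $F(x_\al,x_{-\al})=0$, the element $\kp_\al:=x_\al^{-1}+x_{-\al}^{-1}$ lies in $S$. So does $x_\al/x_{-\al}=\kp_\al x_\al-1$, which is therefore a unit of $S$ by symmetry. Since $s_\al(t_j)\equiv t_j$ modulo $x_\al$ for all $j$, the operator $\Delta_\al(q):=(q-s_\al(q))/x_\al$ on $Q$ preserves $S$.

For $w\in W$ and $\Xi'\subseteq\Xi\subseteq\Pi$ put
\[
x_w:=\prod_{\al\in\RS(w)}x_\al,\qquad
x_{\Xi/\Xi'}:=\prod_{\al\in\RS_\Xi^-\setminus\RS_{\Xi'}^-}x_\al,\qquad
x_\Xi:=x_{\Xi/\emptyset}.
\]
By (W1), the element $x_{\Xi/\Xi'}$ is fixed by $W_{\Xi'}$. Each of the sets $w\RS^-$ and $\RS(w)\sqcup\RS(ww_0)=\RS^+$ contains exactly one root from every pair $\pm\al$, so
\begin{equation}\label{eq:complement}
w(x_\Pi)\in S^\times\, x_w\,x_{ww_0}.
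\end{equation}

\medskip

The \emph{twisted group algebra} $\QW$ is the free left $Q$-module with basis $\{\de_w\}_{w\in W}$ and product $(q\de_w)(q'\de_v)=q\,w(q')\,\de_{wv}$. We write $z_w$ for the coefficient of $\de_w$ in $z\in\QW$, and call $\{w\mid z_w\ne0\}$ the \emph{support} of $z$. The \emph{Demazure} and \emph{push-pull elements} are
\[
X_\al:=x_\al^{-1}(1-\de_{s_\al}),\qquad Y_\al:=\kp_\al-X_\al=(1+\de_{s_\al})\,x_{-\al}^{-1}.
\]
Expanding the products gives, for $q\in Q$ and $w\in W$,
\begin{equation}\label{eq:rel}
X_\al q=s_\al(q)X_\al+\Delta_\al(q),\qquad X_\al^2=\kp_\al X_\al,\qquad \de_wX_\al=X_{w(\al)}\de_w.
\end{equation}
Write $X_i=X_{\al_i}$ and $Y_i=Y_{\al_i}$. For a sequence $I=(i_1,\dots,i_m)$, possibly empty, put $X_I=X_{i_1}\cdots X_{i_m}$, $Y_I=Y_{i_1}\cdots Y_{i_m}$ and $I^\rev=(i_m,\dots,i_1)$. The symbol $I_w$ always denotes a reduced sequence for $w$, so that $w=s_{i_1}\cdots s_{i_m}$ with $m=\ell(w)$.

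The \emph{formal affine Demazure algebra} $\DF$ is the subring of $\QW$ generated by $S$ and the $X_i$. It contains the $Y_i$ and the elements $\de_{s_i}=1-x_{\al_i}X_i$, hence all $\de_w$. By the first relation in \eqref{eq:rel}, it is spanned as a left $S$-module by the $X_I$, where $I$ runs over all sequences.

\medskip

We regard $\QWd:=\Hom_Q(\QW,Q)$ as the ring of functions $W\to Q$, by setting $f(w):=f(\de_w)$. Its unit is the constant function $\unit$. As $\DF$ contains all $\de_w$, its localization $Q\otimes_S\DF$ is $\QW$. Therefore
\[
\DFd:=\Hom_S(\DF,S)=\{f\in\QWd\mid f(\DF)\subseteq S\}.
\]
The formula $(z\act f)(z'):=f(z'z)$ defines a $Q$-linear left action of $\QW$ on $\QWd$, under which $\DF$ preserves $\DFd$. Explicitly,
\[
(q\act f)(w)=w(q)f(w),\qquad(\de_v\act f)(w)=f(wv).
\]
So $(\QWd)^{W_\Xi}$ consists of the functions constant on each coset $wW_\Xi$. These functions are killed by $1-\de_{s_i}$ for $\al_i\in\Xi$, whence
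\begin{equation}\label{eq:kill}
f(zX_i)=0\qquad\text{for } f\in(\QWd)^{W_\Xi},\ \al_i\in\Xi,\ z\in\QW.
\end{equation}
In particular $\unit(X_I)=0$ for $I\neq\emptyset$. It follows that $\unit\in\DFd$ and $(\DFd)^W=S\unit$.

Finally, put $A_I(f):=Y_I\act f$ and $B_I(f):=X_I\act f$.

\begin{rem}
We will not need the fact that $\DFd$ is a subring of $\QWd$, but it is quickly seen. By the rule $B_i(fg)=B_i(f)g+(\de_{s_i}\act f)B_i(g)$, if $f,g\in\DFd$, then $B_I(fg)$ is a sum of products of elements of $\DFd$. Its value at $e$, which is $(fg)(X_I)$, thus lies in $S$.
\end{rem}

\section{The push-pull operators and the map $\theta$}\label{sec:pushpull}

Here we collect the identities that hold over $Q$. No question of integrality arises yet.

\medskip

Let $\Xi'\subseteq\Xi\subseteq\Pi$. The \emph{push-pull element} and the \emph{push-pull operator} are
\[
Y_{\Xi/\Xi'}:=\Big(\sum_v\de_v\Big)x_{\Xi/\Xi'}^{-1},\qquad A_{\Xi/\Xi'}(f):=Y_{\Xi/\Xi'}\act f,
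\]
where $v$ runs over a set of representatives of $W_\Xi/W_{\Xi'}$. We drop $\Xi'$ from the notation when it is empty. For $f\in(\QWd)^{W_{\Xi'}}$ the definition reads
\begin{equation}\label{eq:A}
A_{\Xi/\Xi'}(f)(w)=\sum_{v\in wW_\Xi/W_{\Xi'}}\frac{f(v)}{v(x_{\Xi/\Xi'})}.
\end{equation}
Each summand depends only on the coset $vW_{\Xi'}$. So $A_{\Xi/\Xi'}(f)$ is independent of the representatives, and it is $W_\Xi$-invariant. Since $x_\Xi=x_{\Xi/\Xi'}x_{\Xi'}$, formula \eqref{eq:A} also gives $A_{\Xi/\Xi'}\circ A_{\Xi'}=A_\Xi$. The pairing to be studied is
\[
A_{\Pi/\Xi}(fg)=\langle f,g\rangle_\Xi\,\unit,\qquad
\langle f,g\rangle_\Xi:=\sum_{u\in W^\Xi}\frac{f(u)g(u)}{u(x_{\Pi/\Xi})},\qquad f,g\in(\QWd)^{W_\Xi}.
\]

\begin{defi}
Let $\theta\colon\QW\to\QWd$ be the isomorphism of left $Q$-modules given by $\theta(z)(w):=w(x_\Pi)z_w$. Put $\tf_e:=\theta(1)$; this function equals $x_\Pi$ at $e$ and vanishes elsewhere.
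\end{defi}

\begin{lem}\label{lem:theta}
Let $z\in\QW$ and $\Xi\subseteq\Pi$, and let $I$ be a sequence. Then
\begin{enumerate}[\upshape(a)]
\item $A_\Xi(\theta(z))=\theta(zY_\Xi)$;
\item $A_{I^\rev}(\tf_e)=\theta(Y_I)$ and $B_{I^\rev}(\tf_e)=\theta(X_I)$;
\item $\langle f,A_\Xi(\theta(z))\rangle_\Xi=f(z)$ for every $f\in(\QWd)^{W_\Xi}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $x_\Pi/x_\Xi=x_{\Pi/\Xi}$ is fixed by $W_\Xi$, formula \eqref{eq:A} gives
\[
A_\Xi(\theta(z))(w)=w(x_{\Pi/\Xi})\sum_{v\in wW_\Xi}z_v .
\]
This proves (a), because $(zY_\Xi)_w=w(x_\Xi)^{-1}\sum_{v\in wW_\Xi}z_v$. It also proves (c), whose left side becomes $\sum_{u\in W^\Xi}f(u)\sum_{v\in uW_\Xi}z_v=f(z)$.

For $\Xi=\{\al_i\}$, part (a) says that $Y_i\act\theta(z)=\theta(zY_i)$. We also have $q\act\theta(z)=\theta(zq)$ for $q\in Q$, as both sides send $w$ to $w(qx_\Pi)z_w$. Taking $q=\kp_{\al_i}$ and subtracting, we get $X_i\act\theta(z)=\theta(zX_i)$. Part (b) follows by iteration from $z=1$.
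\end{proof}

\section{A bound on denominators}\label{sec:denom}

We now show that $x_\Pi$ is a common denominator for $\DF$, first one root at a time. For $\al\in\RS$ put $S_\al:=S[x_\beta^{-1}\mid\beta\in\RS,\ \beta\neq\pm\al]\subseteq Q$.

\begin{lem}\label{lem:pole}
For any root $\al$ and any sequence $I$, the coefficients of $X_I$ lie in $x_\al^{-1}S_\al$.
\end{lem}

\begin{proof}
The ring $S_\al$ is obtained from $S$ by inverting the $s_\al$-invariant element $\prod_{\beta\ne\pm\al}x_\beta$, so it is stable under $s_\al$ and $\Delta_\al$. By \eqref{eq:rel}, $E:=S_\al+S_\al X_\al$ is then a subring of $\QW$. Put $M:=\sum_{w\in W}E\de_w$. All coefficients of elements of $M$ lie in $x_\al^{-1}S_\al$.

The module $M$ contains $X_\beta$ for every root $\beta$. Indeed, $X_\al$ and $X_{-\al}=(x_\al/x_{-\al})X_\al$ lie in $E$, and the other $X_\beta$ have coefficients in $S_\al$. Hence
\[
MX_i=\sum_{w}E\,X_{w(\al_i)}\,\de_w\subseteq\sum_wEM\de_w\subseteq M.
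\]
As $1\in M$, we conclude that $X_I\in M$.
\end{proof}

To combine the roots we use Lazard's theorem \cite{La55}: there is a formal group law $U$ over the polynomial ring $\Laz=\Z[a_1,a_2,\dots]$ such that any one-dimensional commutative formal group law over any commutative ring $R$ is the image of $U$ under a homomorphism $\Laz\to R$.

\begin{prop}\label{prop:denom}
We have $x_\Pi z_w\in S$ for all $z\in\DF$ and $w\in W$.
\end{prop}

\begin{proof}
We may take $z=X_I$. Let $\cl_r$ be the root lattice, with basis $\Pi$. A homomorphism $\Laz\to R$ carrying $U$ to $F$ extends, by the substitution $t_i\mapsto x_{\al_i}$, to a ring homomorphism
\[
\Laz\lbr\cl_r\rbr_U=\Laz\lbr t_1,\dots,t_n\rbr\longrightarrow S.
\]
This map sends $x_\la$ to $x_\la$ and is $W$-equivariant. So it induces a homomorphism of twisted group algebras sending $X_I$ to $X_I$, and it suffices to treat the case $S=\Laz\lbr t_1,\dots,t_n\rbr$.

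This ring is a domain in which $x_{\al_i}=t_i$ is prime. If $\beta=\sum_j m_j\al_j$ is a root other than $\pm\al_i$, then $m_j\neq0$ for some $j\neq i$. The linear term of $x_\beta$ is $\sum_jm_jt_j$ and $\Laz$ has characteristic $0$, so $t_i\nmid x_\beta$. By (W1), every $x_\al$ is therefore a prime element dividing no $x_\beta$ with $\beta\neq\pm\al$.

By Lemma~\ref{lem:pole}, the element $q:=x_\Pi z_w$ lies in every $S_\al$. Write $q=y/d$, where $y\in S$ and $d$ is a product of as few factors $x_\beta$, $\beta\in\RS$, as possible. Suppose that some $x_\al$ occurs in $d$. Since $q\in S_\al$, we have $yd'=y'd$ with $y'\in S$ and $d'$ a product of elements $x_\beta$, $\beta\ne\pm\al$. Then $x_\al$ divides $y$, against the minimality of $d$. So $d=1$ and $q\in S$.
\end{proof}

\begin{cor}\label{cor:incl}
We have $\theta(\DF)\subseteq\DFd$.
\end{cor}

\begin{proof}
For $z\in\DF$ we have $\tf_e(z)=x_\Pi z_e\in S$, so $\tf_e\in\DFd$. By Lemma~\ref{lem:theta}(b), $\theta(X_I)=X_{I^\rev}\act\tf_e\in\DFd$ for every $I$, and the $X_I$ span $\DF$ over $S$.
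\end{proof}

\section{Leading terms and self-duality}\label{sec:lead}

This section proves the reverse inclusion by cancelling leading terms. A basis of $\DF$ and the integrality of the elements $Y_\Xi$ come out of the same argument.

\begin{defi}
An element of $\QW$ is \emph{$w$-monic} if it belongs to
\[
S^\times x_w^{-1}\de_w+\sum_{\ell(v)<\ell(w)}Q\,\de_v .
\]
\end{defi}

If $\ell(uv)=\ell(u)+\ell(v)$, then $x_{uv}=x_u\,u(x_v)$ by (W2), so the product of a $u$-monic and a $v$-monic element is $uv$-monic. The elements $X_i$ and $Y_i$ are $s_i$-monic, hence $X_{I_w}$ and $Y_{I_w}$ are $w$-monic. The element $Y_\Xi=\sum_{v\in W_\Xi}v(x_\Xi)^{-1}\de_v$ is $w_\Xi$-monic, since $w_\Xi(x_\Xi)=x_{w_\Xi}$ by (W3). Elements that are monic for distinct $w$ are linearly independent over $Q$, by triangularity.

\begin{lem}\label{lem:key}
Let $z\in\QW$ satisfy $\theta(z)\in\DFd$, and let $w$ have maximal length in the support of $z$. Then $z_w\in x_w^{-1}S$.
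\end{lem}

\begin{proof}
Right multiplication by $w_0$ reverses lengths, so for some $c\in S^\times$ we have
\[
X_{I_{ww_0}}\de_{w_0}\in c\,x_{ww_0}^{-1}\de_w+\sum_{\ell(v)>\ell(w)}Q\,\de_v .
\]
This element lies in $\DF$, and its support meets that of $z$ only in $w$. Evaluating $\theta(z)$ at it gives $c\,x_{ww_0}^{-1}\,w(x_\Pi)\,z_w\in S$. By \eqref{eq:complement}, this means that $x_wz_w\in S$.
\end{proof}

\begin{theo}\label{theo:selfdual}
We have $\theta(\DF)=\DFd$. Moreover, if $Z_w\in\DF$ is $w$-monic for each $w\in W$, then $\{Z_w\}_{w\in W}$ is a basis of the left $S$-module $\DF$.
\end{theo}

\begin{proof}
Fix such a family, for instance $Z_w=X_{I_w}$. Let $z\neq0$ satisfy $\theta(z)\in\DFd$, and let $w$ have maximal length in its support. By Lemma~\ref{lem:key}, there is an $a\in S$ such that $z-aZ_w$ has coefficient $0$ at $w$. By Corollary~\ref{cor:incl}, $\theta(z-aZ_w)$ is still in $\DFd$. This step removes $w$ from the support and otherwise changes only coefficients at shorter elements, so after finitely many steps we reach $0$. Thus
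\[
\theta^{-1}(\DFd)\subseteq\sum_{w\in W}SZ_w\subseteq\DF\subseteq\theta^{-1}(\DFd),
\]
and all the inclusions are equalities. The $Z_w$ are linearly independent, as noted above.
\end{proof}

In particular, $\{X_{I_w}\}_{w\in W}$ and $\{Y_{I_w}\}_{w\in W}$ are bases of $\DF$. Their dual bases in $\DFd$ are denoted by $\{X_{I_w}^\star\}_{w\in W}$ and $\{Y_{I_w}^\star\}_{w\in W}$.

\begin{cor}\label{cor:Y}
For every $\Xi\subseteq\Pi$ we have $Y_\Xi\in\DF$.
\end{cor}

\begin{proof}
Since $\theta(Y_\Pi)=\unit\in\DFd$, Theorem~\ref{theo:selfdual} gives $Y_\Pi\in\DF$. Apply this to the root datum $(\cl,\RS_\Xi)$, whose formal group algebra is again $S$ and whose twisted group algebra is a subring of $\QW$. We find that $Y_\Xi$ lies in the subring generated by $S$ and the $X_i$ with $\al_i\in\Xi$.
\end{proof}

\section{The pairing on the $W_\Xi$-invariants}\label{sec:pairing}

We now produce two kinds of bases of $(\DFd)^{W_\Xi}$ and read off the main theorem from Lemma~\ref{lem:theta}.

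\begin{lem}\label{lem:basis}
If $Z_u\in\DF$ is $u$-monic for each $u\in W^\Xi$, then $\{A_\Xi(\theta(Z_u))\}_{u\in W^\Xi}$ is an $S$-basis of $(\DFd)^{W_\Xi}$.
\end{lem}

\begin{proof}
The element $Z_uY_\Xi$ lies in $\DF$ by Corollary~\ref{cor:Y}, and it is $uw_\Xi$-monic by (W4). So the invariant functions $A_\Xi(\theta(Z_u))=\theta(Z_uY_\Xi)$ lie in $\DFd$ and are linearly independent.

Let $\theta(z)$ be a nonzero element of $(\DFd)^{W_\Xi}$. The support of $z$ is the set where $\theta(z)$ is nonzero, so it is a union of cosets $uW_\Xi$. An element of maximal length in it therefore has the form $uw_\Xi$ with $u\in W^\Xi$. By Lemma~\ref{lem:key}, we can remove this element from the support by subtracting from $z$ an $S$-multiple of $Z_uY_\Xi$, and the image under $\theta$ stays in $(\DFd)^{W_\Xi}$. As in the proof of Theorem~\ref{theo:selfdual}, finitely many such steps lead to $0$.
\end{proof}

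A family $\{I_w\}_{w\in W}$ is called \emph{$\Xi$-compatible} if $I_{uv}$ is the concatenation of $I_u$ and $I_v$ for all $u\in W^\Xi$ and $v\in W_\Xi$. By (W4), every family $\{I_u\}_{u\in W^\Xi}$ extends to a $\Xi$-compatible one.

\begin{lem}\label{lem:dual}
If $\{I_w\}_{w\in W}$ is $\Xi$-compatible, then $\{X_{I_u}^\star\}_{u\in W^\Xi}$ is an $S$-basis of $(\DFd)^{W_\Xi}$.
\end{lem}

\begin{proof}
If $w\notin W^\Xi$, then $I_w$ ends with an index $i$ such that $\al_i\in\Xi$. By \eqref{eq:kill}, every $f\in(\QWd)^{W_\Xi}$ then vanishes on $X_{I_w}$. So $(\DFd)^{W_\Xi}$ lies in the $S$-span of the $X_{I_u}^\star$, $u\in W^\Xi$, and it remains to see that these are invariant.

The values of $f\in(\QWd)^{W_\Xi}$ on $W^\Xi$ can be chosen freely in $Q$. For $u\in W^\Xi$, the element $X_{I_u}$ is $u$-monic, so $f(X_{I_u})$ is a unit of $Q$ times $f(u)$, plus a fixed linear combination of the $f(u')$ with $u'\in W^\Xi$ and $\ell(u')<\ell(u)$. By triangularity, the values $f(X_{I_u})$, $u\in W^\Xi$, can be chosen freely as well. Choosing them to be $1$ at a given $u$ and $0$ at the others, we get an invariant function that agrees with $X_{I_u}^\star$ on every $X_{I_w}$, $w\in W$, and hence equals it.
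\end{proof}

\begin{theo}\label{theo:main}
Let $\Xi\subseteq\Pi$, and let $\{I_w\}_{w\in W}$ be any family of reduced sequences.
\begin{enumerate}[\upshape(a)]
\item Each of the families $\{A_\Xi(A_{I_u^\rev}(\tf_e))\}_{u\in W^\Xi}$ and $\{A_\Xi(B_{I_u^\rev}(\tf_e))\}_{u\in W^\Xi}$ is an $S$-basis of $(\DFd)^{W_\Xi}$.
\item For $\Xi'\subseteq\Xi$, the operator $A_{\Xi/\Xi'}$ maps $(\DFd)^{W_{\Xi'}}$ onto $(\DFd)^{W_\Xi}$.
\item The formula $(f,g)\mapsto A_{\Pi/\Xi}(fg)$ defines a pairing
\[
(\DFd)^{W_\Xi}\times(\DFd)^{W_\Xi}\longrightarrow(\DFd)^W\cong S
\]
which is non-degenerate, in the sense that it identifies $(\DFd)^{W_\Xi}$ with its $S$-dual. If the sequences are $\Xi$-compatible, then
\[
A_{\Pi/\Xi}\big(X_{I_u}^\star\,A_\Xi(B_{I_w^\rev}(\tf_e))\big)=\Kr_{u,w}\unit\qquad(u\in W^\Xi,\ w\in W),
\]
where $\Kr$ is the Kronecker symbol. Thus $\{X_{I_u}^\star\}_{u\in W^\Xi}$ is the basis dual to the second basis in {\upshape(a)}.
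\item For all $v,w\in W$ we have
\[
A_\Pi\big(Y_{I_v}^\star\,A_{I_w^\rev}(\tf_e)\big)=\Kr_{v,w}\unit=A_\Pi\big(X_{I_v}^\star\,B_{I_w^\rev}(\tf_e)\big).
\]
So for $\Xi=\emptyset$ the bases in {\upshape(a)} are dual to $\{Y_{I_v}^\star\}_{v\in W}$ and $\{X_{I_v}^\star\}_{v\in W}$, respectively.
\end{enumerate}
\end{theo}

\begin{proof}
(a) In view of Lemma~\ref{lem:theta}(b), this is Lemma~\ref{lem:basis} for $Z_u=Y_{I_u}$ and for $Z_u=X_{I_u}$.

(b) We have $A_\Xi(\DFd)\subseteq(\DFd)^{W_\Xi}$ by Corollary~\ref{cor:Y}, and equality holds by (a). The same is true for $\Xi'$, and $A_{\Xi/\Xi'}\circ A_{\Xi'}=A_\Xi$.

(c) The pairing does not depend on the sequences, so we may take them $\Xi$-compatible. By Lemma~\ref{lem:dual}, $X_{I_u}^\star$ is invariant for $u\in W^\Xi$, and Lemma~\ref{lem:theta}(b),(c) gives
\[
\big\langle X_{I_u}^\star,A_\Xi(B_{I_w^\rev}(\tf_e))\big\rangle_\Xi=X_{I_u}^\star(X_{I_w})=\Kr_{u,w}.
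\]
So the matrix of the pairing with respect to the $S$-basis of Lemma~\ref{lem:dual} and the second $S$-basis in (a) is the identity. Hence the pairing takes values in $S$ and is non-degenerate.

(d) Apply Lemma~\ref{lem:theta}(b),(c) with $\Xi=\emptyset$, taking $(f,z)=(Y_{I_v}^\star,Y_{I_w})$ and $(f,z)=(X_{I_v}^\star,X_{I_w})$.
\end{proof}

\begin{rem}
Theorems 15.5 and 15.6 of \cite{CZZ2} state parts (d) and (c) in terms of the $S$-dual of $\mathbf{D}_{F,\Xi}:=p_\Xi(\DF)$. Here $p_\Xi$ is the $Q$-linear map from $\QW$ onto the free $Q$-module on $W/W_\Xi$ that sends $\de_w$ to the basis element $wW_\Xi$. The translation is as follows. Composition with $p_\Xi$ identifies functions on $W/W_\Xi$ with $(\QWd)^{W_\Xi}$. A function is $S$-valued on $\mathbf{D}_{F,\Xi}$ exactly when the composite is $S$-valued on $\DF$, so $\mathbf{D}_{F,\Xi}^\star$ becomes $(\DFd)^{W_\Xi}$. The push-forward $\mathcal{A}_{\Xi/\Xi'}$ of \cite[\S15]{CZZ2} is by definition formula \eqref{eq:A}, read on cosets. For $\Xi$-compatible sequences, \eqref{eq:kill} gives $p_\Xi(X_{I_w})=0$ when $w\notin W^\Xi$. So the $p_\Xi(X_{I_u})$, $u\in W^\Xi$, span $\mathbf{D}_{F,\Xi}$, and by Lemma~\ref{lem:dual} they form a basis whose dual basis is $\{X_{I_u}^\star\}_{u\in W^\Xi}$. Both theorems are therefore contained in Theorem~\ref{theo:main}.
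\end{rem}

\end{document}
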